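\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Uniform Inference for Regression Coefficients with Large Clusters and Mixed Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inference on one coefficient of a least squares, instrumental variables or GMM model estimated from $G$ independent clusters of size $m$. The dependence within clusters is unknown, so different scores may converge at different rates. Existing theory for this case requires $m/G\to0$. We show that the requirement is sharp for the cluster-robust $t$-test: once it fails, the null rejection probability can be arbitrarily close to one, even with equal clusters and strong instruments. We then construct an estimator whose $t$-statistic is uniformly asymptotically standard normal for clusters of any polynomial size. In linear models the number $l$ of instruments may grow as fast as $G^{1-\delta}$. The standard error is the usual one plus a term of order $\sqrt l/G$, up to a factor that may grow arbitrarily slowly. We also show that no uniformly valid interval can avoid this second term.
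\end{abstract}

\section{Introduction}

Clustered standard errors are routine in applied work, and the clusters are often large: a few dozen states, say, each with thousands of respondents. Consider the model
\begin{equation}\label{model}
y_{gi}=x_{gi}'\beta_0+u_{gi},\qquad \E\sum_{i=1}^{m_g}z_{gi}u_{gi}=0,\qquad g=1,\dots,G,
\end{equation}
with $k$ regressors, $l\ge k$ instruments and independent clusters of mean size $m$. Least squares is the case $z_{gi}=x_{gi}$. The parameter of interest is $\theta=r'\beta_0$ for a given unit vector $r$.

Let $\Omega$ be the variance of the cluster score $s_g=m^{-1}\sum_i z_{gi}u_{gi}$. A combination $v's_g$ has variance of order $1/m$ if its summands are uncorrelated, and of order one if they share a cluster effect. Both cases arise in one regression when it mixes individual and cluster-level variables, and the researcher does not know which directions are which. We want an interval $CI$ with
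\begin{equation}\label{goal}
\sup_{P\in\cP}\big|P(\theta\in CI)-(1-\alpha)\big|\to0
\end{equation}
over a class $\cP$ that lets the eigenvalues of $\Omega$ range freely between these extremes. Hansen and Lee (2019) obtain normal limits with such mixed rates under a condition that, for equal clusters, reads $m/G\to0$. To our knowledge, two questions have remained open. Is the condition needed? Can \eqref{goal} be achieved without it, and at what length?

We answer both. First, the condition is necessary for the usual test. The estimation error of a fast coefficient contains products of slow errors. These have order $1/G$, which is comparable to $(Gm)^{-1/2}$ as soon as $m$ is comparable to $G$. In a simple example with $m/G\to\infty$, one strong instrument and ten irrelevant ones, a nominal 5\% test rejects a true null with probability tending to 95\%.

Second, \eqref{goal} can be achieved whenever the condition number of $\Omega$ is polynomial in $G$. We split the clusters into groups, compute a nearly unbiased estimate in each group by successive corrections on fresh data, and apply a $t$-test across groups. The dispersion of the group estimates captures the error terms of all orders at once, so we never need to know which of them dominates.

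Third, the new standard error equals the usual one to first order, plus a term of order $\sqrt l/G$ times a factor that may diverge arbitrarily slowly. A lower bound shows that a term of order $\sqrt l/G$ is unavoidable. In the worst case, enlarging the clusters beyond $G/l$ no longer improves the rate, even for a coefficient whose own score is uncorrelated within clusters.

\subsection{Nonlinear moment conditions}

The construction extends to smooth nonlinear moment conditions of fixed dimension, which include the scores of logit, probit and Poisson models. The chain of corrections is replaced by a tree, so that each power in a Taylor expansion is estimated by a product of independent factors. The $t$-statistic is again uniformly normal for clusters of any polynomial size.

\subsection{The literature}

Cluster-robust variance estimation goes back to Liang and Zeger (1986) and Arellano (1987). C.~Hansen (2007) allows large clusters under a common rate of convergence, and Djogbenou, MacKinnon and Nielsen (2019) allow heterogeneous sizes. The closest work is Hansen and Lee (2019), who stress that coordinates are likely to converge at different rates. Their size condition can be relaxed when the smallest eigenvalue of $m\Omega$ diverges, but this does not help if one direction is uncorrelated within clusters. Chiang, Sasaki and Wang (2023) and Yomakou, Taamouti and Tsyawo (2026) study a different obstacle, the presence of a few dominant clusters. Koles\'ar, Min, Wang and Zhang (2026) study cluster-robust inference on quadratic forms.

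The threshold we find parallels the requirement of Antoine and Renault (2012) that squares of slow errors be negligible relative to fast errors. The limits beyond it resemble those of Staiger and Stock (1997), although here identification is strong. In fixed dimension, valid intervals can be obtained by projecting the singularity-robust confidence sets of Andrews and Guggenberger (2019), and Chaudhuri and Zivot (2011) refine the projection method. Projection gives an upper bound on size and not the equality in \eqref{goal}.

Our ingredients have precedents. Tests based on group estimates are due to Fama and MacBeth (1973) and Ibragimov and M\"uller (2010). Removing bias with products of independent factors underlies higher-order influence functions (Robins, Li, Tchetgen and van der Vaart, 2008) and the estimators of Koltchinskii and Li (2023). Chang, Kuchibhotla and Rinaldo (2023) correct the bias of misspecified least squares in growing dimension. Sturma, Drton and Leung (2024) restore normality near singularities by using incomplete $U$-statistics, and LeMinh (2026) uses independent blocks to obtain a conservative test under degeneracy. What is new here is the sharp threshold, the exact inference for nearly singular $\Omega$, and the matching bound on length.

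Section 2 explains the problem in an example. Section 3 treats the linear model and Section 4 treats nonlinear moment conditions. All proofs are in the appendix.

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_q$ for the $L^q$ norm. The kurtosis of $Y$ is $\|Y-\E Y\|_4^4/\Var(Y)^2$, and is zero if $Y$ is constant. The normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. The constants $c,C>0$ depend only on the constants in the assumptions and on the integer $J$ below. Limits are taken as $G\to\infty$, and $O_P$ and $o_P$ are uniform over the class considered.

\section{Heuristic Discussions on the Cluster Size}

\subsection{A model with one strong instrument}

Let every cluster have size $m$, and let
\begin{equation}\label{iv}
y_{gi}=\theta x_{gi}+\eta_g,\qquad x_{gi}=\zeta_{gi}+\eta_g,\qquad z_{gi}=(\zeta_{gi},q_g')',
\end{equation}
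where $\zeta_{gi}$, $\eta_g$ and the $l-1$ entries of $q_g$ are independent standard normal. All instruments are independent of the error. The first explains half the variance of $x_{gi}$. The others vary only across clusters and are irrelevant. The two-stage least squares (2SLS) error is approximately
\begin{equation}\label{two}
\frac1{Gm}\sum_{g,i}\zeta_{gi}\eta_g+\Big\|\frac1G\sum_g q_g\eta_g\Big\|^2 .
\end{equation}
The first term has order $(Gm)^{-1/2}$ and the second has order $1/G$. If $G/m\to h^2<\infty$, the cluster-robust $t$-statistic converges in law to
\begin{equation}\label{limiv}
\frac{h\xi+\|Z\|^2}{(h^2+\|Z\|^2)^{1/2}},
\end{equation}
where $(\xi,Z')'\sim N(0,I_l)$. For $h=0$ its square is $\chi^2_{l-1}$. A 5\% test then rejects with limiting probability $0.43$ for $l=5$ and $0.95$ for $l=11$.

\subsection{Drawbacks of the usual corrections}

The second term in \eqref{two} is a bias, so a better variance formula does not remove the problem. Subtracting its mean leaves a centered chi-square variable whose weight relative to the normal term is unknown. In other designs the quadratic term can itself be degenerate, and cubic terms of order $G^{-3/2}$ can matter once $m$ reaches $G^2$. Computing 2SLS separately in $B$ groups of clusters makes matters worse, because each group estimate has $B$ times the bias.

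\subsection{Grouped estimation on fresh folds}

Write the cluster moment as $\psi_g(\beta)=s_g-A_g(\beta-\beta_0)$, and let $H$ be a pilot estimate of a left inverse of $A=\E A_g$. Update a current estimate by
\[
\beta\ \longmapsto\ \beta+H\bar\psi(\beta),
\]
where $\bar\psi$ is an average over a fold of clusters not used before. Each update multiplies the bias by the small matrix $I-HA$. A fixed number of updates therefore pushes the bias below any given power of $G$.

The resulting estimate is not normal. However, it is affine in each fold when the others are held fixed. This bounds its kurtosis \emph{relative to its own variance}, whichever term drives that variance. Independent copies of the estimate then satisfy a self-normalized central limit theorem uniformly.

\section{The Linear Model with Large Clusters}

\subsection{The model}

The clusters in \eqref{model} are i.i.d. Their law may change with $G$, and their sizes $m_g$ may be random with mean $m$. No conditional mean restriction is imposed. Define
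\[
\psi_g(\beta)=\frac1m\sum_i z_{gi}(y_{gi}-x_{gi}'\beta),\qquad
A_g=\frac1m\sum_i z_{gi}x_{gi}',\qquad Q_g=\frac1m\sum_i z_{gi}z_{gi}' .
\]
The factor $1/m$ cancels from all statistics below. Let $s_g=\psi_g(\beta_0)$, $\Omega=\Var(s_g)$, $A=\E A_g$ and $Q=\E Q_g$. The usual first-order variance of the estimate of $\theta$ is
\[
\sigma^2=a'\Omega a/G,\qquad a=Q^{-1}A(A'Q^{-1}A)^{-1}r .
\]

\subsection{Estimation}

Let $\hat\beta$ be the full-sample 2SLS estimator and $\hat a$ the sample analogue of $a$. The usual cluster-robust statistic is
\[
T^{CR}=\frac{G\,(r'\hat\beta-\theta)}{\{\sum_g(\hat a'\psi_g(\hat\beta))^2\}^{1/2}} .
\]
Our procedure depends on a number of steps $J$ and a number of groups $B\ge4$.

\begin{algo}\label{alg}
Compute the interval for $\theta$ as follows.

\emph{Step 1.} Without looking at the data, set aside $G_0=\lfloor G/B\rfloor$ pilot clusters and form $B$ disjoint groups from the rest. Each group has a main fold $j=1$ of size $N$ and small folds $j=2,\dots,J$ of size $n$, where
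\[
n=\lfloor G/(JB^2)\rfloor,\qquad N=\lfloor (G-G_0)/B\rfloor-(J-1)n .
\]

\emph{Step 2.} From the pilot averages $\tilde A$ and $\tilde Q$, compute $H=(\tilde A'\tilde Q^{-1}\tilde A)^{-1}\tilde A'\tilde Q^{-1}$. Compute also the pilot 2SLS estimate $\tilde\beta$.

\emph{Step 3.} In group $b$, let $\bar\psi_j$ be the average of $\psi_g$ over fold $j$. Start from $\beta^{(J+1)}=\tilde\beta$, and set
\[
\beta^{(j)}=\beta^{(j+1)}+H\bar\psi_j(\beta^{(j+1)}),\quad j=J,\dots,1,\qquad \hat\theta_b=r'\beta^{(1)} .
\]

\emph{Step 4.} Let $\hat\theta$ and $S^2$ be the sample mean and variance of $\hat\theta_1,\dots,\hat\theta_B$. Put $\se=S/\sqrt B$ and $T=(\hat\theta-\theta)/\se$, and report $CI=[\hat\theta\pm z_{\alpha/2}\,\se]$.
\end{algo}

\subsection{Assumptions}

Fix $\delta\in(0,1)$, $\nu>1$ and a constant $C_0$ that is large enough in terms of $\delta$.

\begin{ass}[Design]\label{a1}
(i) $l\le G^{1-\delta}$, and the singular values of $A$ and $Q$ lie in $[1/C_0,C_0]$.
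(ii) $\Var(u'A_gv)\le C_0$ and $\Var(u'Q_gv)\le C_0$ for all conformable unit vectors $u,v$.
(iii) $\big\|\,\|A_g\|+\|Q_g\|\,\big\|_{2/\delta}\le C_0l$.
\end{ass}

This is strong identification together with moment bounds. By Jensen's inequality, (ii) and (iii) follow from bounds on the moments of individual observations when clusters have equal size, whatever the dependence.

\begin{ass}[Mixed rates]\label{a2}
$0<\lambda_{\max}(\Omega)\le G^\nu\lambda_{\min}(\Omega)$.
\end{ass}

\begin{ass}[Kurtosis]\label{a3}
For all $u$ and $\beta$, the kurtosis of $u'\psi_g(\beta)$ is at most $C_0G^{1-\delta}$.
\end{ass}

Assumption \ref{a3} is a Lyapunov condition. It prevents a handful of clusters from determining a variance. Let $\cP$ be the class of laws satisfying the three assumptions. For $m\le G^\nu/C_0^2$, let $\cP(l,m)$ be the subclass with $l$ instruments, all clusters of size $m$, and
\[
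(C_0m)^{-1}\le\lambda_{\min}(\Omega)\le\lambda_{\max}(\Omega)\le C_0 .
\]
These bounds correspond to the two extremes described in the introduction. They imply Assumption \ref{a2}.

\subsection{A sharp threshold for the usual test}

\begin{thm}[cluster-robust $t$-test]\label{t1}
Let $l$ be fixed.

(i) Along any sequence in $\cP$ with $\lambda_{\max}(\Omega)/(G\,a'\Omega a)\to0$, $T^{CR}$ converges in law to $N(0,1)$. In particular, this holds uniformly over $\cP(l,m)$ if $m/G\to0$.

(ii) Suppose $l\ge2$ and $G/m\to h^2\in[0,\infty)$. Then $\cP(l,m)$ contains model \eqref{iv}, in which $T^{CR}$ has the limit \eqref{limiv}. It also contains a least squares model in which the limit is
\begin{equation}\label{limols}
\frac{h\xi-\|Z\|^2/3}{(h^2+4\|Z\|^2/9)^{1/2}} .
\end{equation}
Consequently, for least squares as well as for 2SLS,
\[
\lim_{l\to\infty}\liminf_{G\to\infty}\sup_{P\in\cP(l,m)}P(|T^{CR}|>z_{\alpha/2})=1 .
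\]
\end{thm}

Part (i) is the analogue in our setting of the result of Hansen and Lee (2019). Part (ii) shows that the restriction on $m$ cannot be removed.

\subsection{Uniform confidence intervals}

In the rest of this section $J>(2+\nu)/\delta$ is fixed and $\log B=o(\log G)$.

\begin{thm}[uniform normality]\label{t2}
There is a constant $C_J$, depending only on $J$, such that
\begin{equation}\label{be}
\sup_{P\in\cP}\sup_{x}|P(T\le x)-\Phi(x)|\le \frac{C_J}{\sqrt B}+o(1).
\end{equation}
In particular, $CI$ satisfies \eqref{goal} if $B\to\infty$.
\end{thm}

\begin{thm}[length]\label{t3}
Let $\varrho=B\{l\,\lambda_{\max}(\Omega)\}^{1/2}/G$. Uniformly over $\cP$,
\begin{equation}\label{exp}
\hat\theta-\theta=\frac1G\sum_{g=1}^Ga's_g+O_P\Big(\frac{\sigma}{\sqrt B}+\varrho\Big),\qquad
\se=\sigma+O_P\Big(\frac{\sigma}{\sqrt B}+\varrho\Big).
\end{equation}
\end{thm}

\begin{rem}
If $B\to\infty$ and $\varrho=o(\sigma)$, then $\hat\theta$ has the influence function of 2SLS and $\se/\sigma\to1$ in probability. Splitting the sample then costs nothing to first order, and the choice of partition is asymptotically irrelevant. This happens for every cluster size when the eigenvalues of $\Omega$ are of one order. It also happens throughout $\cP(l,m)$ when $B^2lm=o(G)$. Outside these cases the interval remains exact, and its length adjusts to the second-order term.
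\end{rem}

\subsection{Optimal length}

On $\cP(l,m)$, Theorem \ref{t3} gives length $O_P(\sigma+B\sqrt l/G)$. Neither term can be dropped.

\begin{thm}[lower bound]\label{t4}
Let $\alpha\le1/5$ and $2\le l\le G^{1-\delta}$. There is a least squares model $P_0\in\cP(l,m)$, with $\sigma^2=1/(Gm)$, such that the following holds for large $G$. Every interval, randomized or not, that has coverage at least $1-\alpha$ throughout $\cP(l,m)$ satisfies
\[
P_0\Big(\text{length}\ge c\,\big(\sigma+\sqrt l/G\big)\Big)\ge\frac12 .
\]
\end{thm}

\begin{rem}
The bound is attained. Take a fixed $B$ with $2C_J/\sqrt B<\alpha/2$ and replace $z_{\alpha/2}$ by $z_{\alpha/4}$. By \eqref{be}, the coverage is at least $1-\alpha$ on $\cP$ for large $G$. By \eqref{exp}, the length is $O_P(\sigma+\sqrt l/G)$ on $\cP(l,m)$. To obtain exact coverage we let $B$ diverge, which it may do arbitrarily slowly and which inflates only the second term.
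\end{rem}

\section{Models of Nonlinear Moment Conditions}

\subsection{The model}

Now let $k\le l$ be fixed. Let $\psi_g(\beta)\in\mathbb R^l$ be i.i.d.\ cluster-level moment functions with $\E\psi_g(\beta_0)=0$. Write $s_g=\psi_g(\beta_0)$, $\Omega=\Var(s_g)$ and $A=-\E D\psi_g(\beta_0)$, where $D^j$ denotes the $j$th derivative. Let $H_0$ be a left inverse of $A$, such as $(A'WA)^{-1}A'W$ for GMM with weight $W$. Put $a=H_0'r$ and $\sigma^2=a'\Omega a/G$. Fix an integer $J>\nu$, so that $J\ge2$.

\begin{ass}\label{a4}
Let $U$ be the ball of radius $1/C_0$ around $\beta_0$.

(i) $\psi_g$ is $J+1$ times continuously differentiable on $U$, and $\E\sup_U\|D^j\psi_g\|^2\le C_0$ for $0\le j\le J+1$.

(ii) $\|H_0\|\le C_0$ and $\lambda_{\min}(\Omega)\ge G^{-\nu}$.

(iii) For each $\beta\in U$, every linear combination of the entries of $\psi_g(\beta),\dots,D^J\psi_g(\beta)$ has kurtosis at most $C_0G^{1-\delta}$.

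(iv) The pilot estimates satisfy $\|\tilde\beta-\beta_0\|+\|H-H_0\|=O_P(G_0^{-1/2})$.
\end{ass}

Condition (iv) asks only for the slow rate, which does not depend on the cluster size.

\subsection{Estimation}

We define estimates by levels. The level-0 estimate is $\tilde\beta$. A level-$i$ estimate takes $J$ level-$(i-1)$ estimates $\gamma_1,\dots,\gamma_J$ built from disjoint folds, and the average $\bar\psi$ over one further fold. It equals
\begin{equation}\label{tree}
\gamma_1+H\sum_{j=0}^J\frac1{j!}D^j\bar\psi(\tilde\beta)[\gamma_1-\tilde\beta,\dots,\gamma_j-\tilde\beta].
\end{equation}
For linear moments this is the update in Algorithm \ref{alg}.

A level-$J$ estimate uses $F=1+J+\dots+J^{J-1}$ folds. Partition the clusters as in Step 1, with $F$ in place of $J$. In group $b$, let $\hat\theta_b$ be $r'$ times the level-$J$ estimate that uses the main fold in its last update. Then apply Step 4. When $\nu<2$, three folds per group suffice.

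\subsection{General theory}

\begin{thm}[nonlinear moments]\label{t5}
Let $\cP$ be a class on which Assumption \ref{a4} holds uniformly, and let $\log B=o(\log G)$. Then \eqref{be} holds, and \eqref{exp} holds with $\varrho=B^{3/2}/G$.
\end{thm}

\section{Conclusion}

When scores converge at different rates, the cluster-robust $t$-test is uniformly valid only if the cluster size is small relative to the number of clusters. A $t$-test across nearly unbiased group estimates is asymptotically exact for clusters of any polynomial size. It agrees with the usual test when the second-order term is negligible, and in linear models its extra length is necessary up to an arbitrarily slowly growing factor.

The results have limits. We assume identically distributed clusters and smooth moments. The interval depends on the partition when the second-order term matters. The constant in \eqref{be} grows quickly with $J$, and we have not studied finite-sample performance.

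\appendix
\section{Proofs}

For large $G$ we have $G/(3B)\le N\le G/B$, $G/(BN)=1+O(1/B)$ and $n\asymp G/B^2$. Every fold then has more than $C_0G^{1-\delta}$ clusters.

\subsection{Three lemmas}

The first lemma is the tensorization argument of Bonami (1970).

\begin{lem}\label{l1}
Let $f$ be a function of $F$ independent folds, each containing at least $\kappa$ i.i.d.\ clusters. Suppose that, when all folds but one are fixed, $f$ is a constant plus the average over that fold of a centered variable with kurtosis at most $\kappa$. Then $f$ has kurtosis at most $9^F$.
\end{lem}

\begin{proof}
The hypothesis also holds for $f-\E f$, so it suffices to show $\|f\|_4\le3^{F/2}\|f\|_2$. An average $Y$ of the stated kind has kurtosis at most $4$. Hence, for any constant $t$,
\[
\|t+Y\|_4\le|t|+\sqrt2\|Y\|_2\le\sqrt3\,\|t+Y\|_2 .
\]
Apply this to the first fold $V$, and let $V'$ denote the others. Minkowski's integral inequality and induction on $F$ give
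\[
\|f\|_4\le\sqrt3\,\big\|\|f\|_{L^2(V)}\big\|_{L^4(V')}\le\sqrt3\,\big\|\|f\|_{L^4(V')}\big\|_{L^2(V)}\le3^{F/2}\|f\|_2 .\qedhere
\]
\end{proof}

\begin{lem}\label{l2}
Let $e_1,\dots,e_B$ be i.i.d.\ with mean $\mu$, variance $\omega^2>0$ and kurtosis at most $K$. Let $\bar e$ and $S^2$ be their sample mean and variance. For a universal constant $C$,
\[
\sup_x|P(\sqrt B\bar e/S\le x)-\Phi(x)|\le C\big(K/\sqrt B+\sqrt B|\mu|/\omega\big).
\]
\end{lem}

\begin{proof}
Bentkus and G\"otze (1996) bound the Kolmogorov distance between $\sqrt B(\bar e-\mu)/S$ and $N(0,1)$ by $C\E|e_1-\mu|^3/(\omega^3\sqrt B)$. This is at most $C\sqrt{K/B}$. Since $\E S^2=\omega^2$ and $\Var(S^2)\le CK\omega^4/B$, we have $P(S<\omega/2)\le CK/B$. Off that event, the two statistics differ by at most $2\sqrt B|\mu|/\omega$.
\end{proof}

For the least squares examples, let $x_{gi},e_{gi}$ and $v_{gi}\in\mathbb R^{l-1}$ be independent standard normal. Independently of these, let $\eta_g\sim N(\mu,I_{l-1})$. Set
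\begin{equation}\label{ols}
y_{gi}=\vartheta x_{gi}+e_{gi},\qquad w_{gi}=v_{gi}+\eta_g(x_{gi}+y_{gi}).
\end{equation}
We regress $y_{gi}$ on $z_{gi}=(x_{gi},w_{gi}')'$, and $\theta$ is the coefficient on $x_{gi}$. Call this law $P_{\mu,\vartheta}$, and let $P_0=P_{0,0}$.

\begin{lem}\label{l3}
The class $\cP(l,m)$ contains model \eqref{iv}. It contains $P_{\mu,0}$ for $\|\mu\|\le1/2$, where $\theta=-\|\mu\|^2/(3+\|\mu\|^2)$. It contains $P_{0,\vartheta}$ for $|\vartheta|\le1/2$, where $\theta=\vartheta$.
\end{lem}

\begin{proof}
In \eqref{iv}, $A=(1,0')'$, $Q=I$ and $\Omega=\operatorname{diag}(1/m,I)$. Under $P_{\mu,0}$,
\[
A=Q=\begin{pmatrix}1&\mu'\\ \mu&3I+2\mu\mu'\end{pmatrix},\qquad \E z_{gi}y_{gi}=\binom0\mu,\qquad
\beta_0=\frac1{3+\|\mu\|^2}\binom{-\|\mu\|^2}{\mu}.
\]
Under $P_{0,\vartheta}$, $A=Q=\operatorname{diag}(1,(2+(1+\vartheta)^2)I)$ and $\beta_0=(\vartheta,0')'$. Thus Assumption \ref{a1}(i) holds in all three cases.

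The error, and each unit linear combination of regressors or instruments, is a polynomial of degree at most two in Gaussian variables with bounded second moment. Gaussian hypercontractivity states that a polynomial $Y$ of degree $d$ satisfies $\|Y\|_q\le(q-1)^{d/2}\|Y\|_2$ for $q\ge2$. Together with Jensen's inequality within a cluster, it gives Assumption \ref{a1}(ii)--(iii) and $\lambda_{\max}(\Omega)\le C_0$. Since $u'\psi_g(\beta)$ has degree at most four, it also gives Assumption \ref{a3}.

It remains to bound $\Omega$ from below in \eqref{ols}. Given $\eta_g$, the observations are i.i.d.\ centered Gaussian. So, for a unit vector $t=(t_1,t_2')'$,
\[
m\Var(t's_g\mid\eta_g)\ge\E[(t'z_{gi})^2\mid\eta_g]\,\E[u_{gi}^2\mid\eta_g].
\]
The first factor equals $(t_1+(1+\vartheta)t_2'\eta_g)^2+(t_2'\eta_g)^2+\|t_2\|^2$, which is at least $1/4$. The second equals one under $P_{0,\vartheta}$. Under $P_{\mu,0}$, writing $\beta_0=(\theta,\beta_2')'$, it is at least $(1-\beta_2'\eta_g)^2+(\theta+\beta_2'\eta_g)^2\ge(1+\theta)^2/2\ge1/4$.
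\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $\lambda=\lambda_{\max}(\Omega)$, and let $\bar s$ be the full-sample average of $s_g$. We have $r'\hat\beta-\theta=\hat a'\bar s$ and
\begin{equation}\label{res}
\hat a'\psi_g(\hat\beta)=\hat a's_g-\hat a'A_g(\hat\beta-\beta_0).
\end{equation}

(i) Since $l$ is fixed, $\hat a-a=O_P(G^{-1/2})$, and both $\bar s$ and $\hat\beta-\beta_0$ are $O_P(\sqrt{\lambda/G})$. Hence $\hat a'\bar s=a'\bar s+O_P(\sqrt\lambda/G)=a'\bar s+o_P(\sigma)$. The root mean square over $g$ of the difference between \eqref{res} and $a's_g$ is $O_P(\sqrt{\lambda/G})=o_P(\sqrt{a'\Omega a})$. The kurtosis of $a's_g$ is $o(G)$. Lyapunov's theorem therefore applies to $a'\bar s/\sigma$, and $G^{-1}\sum_g(a's_g)^2/a'\Omega a\to1$ in probability. On $\cP(l,m)$ we have $\|a\|\ge1/C_0$, because $A'a=r$. So $\lambda/(Ga'\Omega a)\le Cm/G$.

(ii) Both models belong to the class by Lemma \ref{l3}. Subscripts 1 and 2 refer to the first instrument and the remaining ones. Note that $m\to\infty$.

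In \eqref{iv}, the vector $(\sqrt m\,s_{g1},s_{g2}')'$ has identity covariance and bounded fourth moments. Hence $\xi_G=\sqrt{Gm}\,\bar s_1$ and $Z_G=\sqrt G\,\bar s_2$ converge jointly to $(\xi,Z)$. The sample mean of $Q_{g,21}$ is $O_P((Gm)^{-1/2})$, and that of $A_{g2}$ is $\bar s_2+O_P((Gm)^{-1/2})$. Thus $\hat a_1=1+o_P(1)$ and $\sqrt G\,\hat a_2=Z_G+o_P(1)$. This gives
\[
G(r'\hat\beta-\theta)=h\xi_G+\|Z_G\|^2+o_P(1).
\]
By \eqref{res}, $\sqrt G\,\hat a'\psi_g(\hat\beta)$ equals $h\sqrt m\,s_{g1}+Z_G's_{g2}$ up to a term with root mean square $o_P(1)$. Its mean square is therefore $h^2+\|Z_G\|^2+o_P(1)$, which proves \eqref{limiv}.

Under $P_0$, $A=\operatorname{diag}(1,3I)$. Both $A_{g,21}$ and $s_{g2}$ equal $\eta_g$ plus a centered term with $L^2$ norm $O(m^{-1/2})$. The variable $\sqrt m\,s_{g1}$ has unit variance and bounded fourth moment, and is independent of $\eta_g$. With $Z_G=G^{-1/2}\sum_g\eta_g$, partitioned inversion gives
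\[
\hat a_1=1+o_P(1),\qquad \sqrt G\,\hat a_2=-Z_G/3+o_P(1),\qquad \sqrt G\,\hat\beta_2=Z_G/3+o_P(1).
\]
Hence $G(r'\hat\beta-\theta)=h\xi_G-\|Z_G\|^2/3+o_P(1)$. By \eqref{res}, $\sqrt G\,\hat a'\psi_g(\hat\beta)$ equals $h\sqrt m\,s_{g1}-\frac23Z_G'\eta_g$ up to a term with root mean square $o_P(1)$. This proves \eqref{limols}. Both limits diverge in absolute value, in probability, as $l\to\infty$.\qed

\subsection{Proof of Theorem \ref{t2}}

\emph{The pilot.} Write $\lambda=\lambda_{\max}(\Omega)$ and $\varepsilon=B^2G^{-\delta/2}\log^2G=G^{-\delta/2+o(1)}$. Theorem I of Tropp (2016) states that a sum $Y=\sum_iY_i$ of independent centered matrices, with at most $l$ rows and columns, satisfies
\[
(\E\|Y\|^2)^{1/2}\le C\sqrt{\log(2l)}\,\max(\|\E YY'\|,\|\E Y'Y\|)^{1/2}+C\log(2l)\,(\E\max_i\|Y_i\|^2)^{1/2}.
\]
By Assumption \ref{a1}, the $L^2$ norms of $\|\tilde A-A\|$ and $\|\tilde Q-Q\|$ are thus at most
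\[
C\sqrt{l\log G/G_0}+Cl\,G_0^{\delta/2-1}\log G=o(\varepsilon).
\]
The pilot mean $\tilde s$ of the scores satisfies $\E\|\tilde s\|^2\le l\lambda/G_0=o(\lambda)$. So the event
\[
\mathcal E=\{\|\tilde A-A\|+\|\tilde Q-Q\|\le\varepsilon,\ \|\tilde s\|^2\le\lambda\}
\]
has probability tending to one uniformly.

From now on, moments are conditional on a pilot in $\mathcal E$, and $G$ is large. Then $\|H\|\le C$ and $H\tilde A=I$. The matrix $\Lambda=I-HA=H(\tilde A-A)$ has norm at most $C\varepsilon$. Also $\|\tilde\beta-\beta_0\|=\|H\tilde s\|\le C\sqrt\lambda$. The vector $\tilde a=H'r$ satisfies $\tilde A'\tilde a=r$, so $c\le\|\tilde a\|\le C$. The estimates $\hat\theta_b$ are conditionally i.i.d.

\emph{Bias.} Let $\bar A_j$ and $\bar s_j$ be fold averages, and let $d_j=\beta^{(j)}-\beta_0$. Then
\begin{equation}\label{rec}
d_j=(I-H\bar A_j)d_{j+1}+H\bar s_j .
\end{equation}
Fold $j$ is independent of $d_{j+1}$, so $\E d_j=\Lambda^{J+1-j}(\tilde\beta-\beta_0)$. In particular,
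\begin{equation}\label{bias}
|\E\hat\theta_b-\theta|\le C\varepsilon^J\sqrt\lambda .
\end{equation}

\emph{Variance.} Let $\omega^2=\Var(\hat\theta_b)$. It is at least the variance of the conditional mean of $\hat\theta_b$ given the main fold, which is $\Var(\tilde a's_g-\tilde a'A_g\E d_2)/N$. By Assumption \ref{a1}(ii),
\[
\sqrt N\,\omega\ge c\sqrt{\lambda_{\min}(\Omega)}-C\varepsilon^{J-1}\sqrt\lambda\ge c'\,G^{-\nu/2}\sqrt\lambda
\]
for a constant $c'>0$. The last step uses Assumption \ref{a2} and $(J-1)\delta>\nu$. With \eqref{bias},
\[
\sqrt B\,|\E\hat\theta_b-\theta|/\omega\le C\varepsilon^JG^{(1+\nu)/2}\to0 .
\]

\emph{Kurtosis.} Fix all folds except fold $j$. Then $\hat\theta_b$ is a constant plus $u'\bar\psi_j(\beta^{(j+1)})$, where neither $u$ nor $\beta^{(j+1)}$ depends on fold $j$. By Assumption \ref{a3} and Lemma \ref{l1}, the kurtosis of $\hat\theta_b$ is at most $9^J$.

Lemma \ref{l2} with $e_b=\hat\theta_b-\theta$ now gives \eqref{be} conditionally on each pilot in $\mathcal E$. Adding $P(\mathcal E^c)$ completes the proof.\qed

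\subsection{Proof of Theorem \ref{t3}}

We keep the notation and conditioning of the last proof. Put $\pi=(A'Q^{-1}A)^{-1}r$. Then
\[
M\binom a\pi=\binom0r,\qquad M=\begin{pmatrix}Q&-A\\A'&0\end{pmatrix},
\]
and $\tilde a$ solves the same system with the pilot matrix $\tilde M$. On $\mathcal E$ we have $\|\tilde M^{-1}\|\le C$. Hence
\[
\|\tilde a-a\|+\|(\tilde A-A)'\tilde a\|\le C\Delta,\qquad \Delta=\Big\|(\tilde M-M)\binom a\pi\Big\|.
\]
By Assumption \ref{a1}(ii), $\Delta=O_P(\sqrt{l/G_0})$.

Let $\tau_j^2=\|\E d_jd_j'\|$. For a unit vector $u$,
\[
\E\|(I-H\bar A_j)'u\|^2\le C\varepsilon^2+Ck/n\le C\varepsilon^2 .
\]
So \eqref{rec} and independence give $\tau_j\le C\varepsilon\tau_{j+1}+C\sqrt{\lambda/n}$. Since $\tau_{J+1}\le C\sqrt\lambda$ and $(J-1)\delta>1$, we obtain $\tau_2\le C\sqrt{\lambda/n}$.

By \eqref{rec} with $j=1$ and $r'=\tilde a'\tilde A$,
\[
R_b:=\hat\theta_b-\theta-a'\bar s_1=(\tilde a-a)'\bar s_1+\tilde a'(\tilde A-\bar A_1)d_2 .
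\]
The two factors in the last term are independent, and $\E\|(\tilde A-\bar A_1)'\tilde a\|^2\le C(\Delta^2+l/N)$. Therefore
\begin{equation}\label{rem}
\|R_b\|_2\le C(\Delta+\sqrt{l/N})\sqrt{\lambda/n}=O_P(\sqrt B\,\varrho),\qquad |\E R_b|=o(\varrho).
\end{equation}
The second bound follows from \eqref{bias} and $J\delta>2$.

By \eqref{rem} and conditional independence, the average of the $R_b$ is $O_P(\varrho)$. Their sample standard deviation is $O_P(\sqrt B\varrho)$. The average of $a's_g$ over all main folds differs from the full-sample average by a centered variable with variance $\sigma^2\{G/(BN)-1\}=O(\sigma^2/B)$. This proves the first expansion.

The $B$ main-fold averages $a'\bar s_1$ are i.i.d., with variance $G\sigma^2/N$ and kurtosis at most $4$. Their sample standard deviation, divided by $\sqrt B$, is thus $\sigma\{1+O_P(B^{-1/2})\}$. The sample standard deviation is a seminorm, so the triangle inequality gives the second expansion.\qed

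\subsection{Proof of Theorem \ref{t4}}

Under $P_0$ we have $\theta=0$, $a=(1,0')'$ and $\sigma^2=1/(Gm)$. Suppose a mixture of laws in $\cP(l,m)$, all with the same value $\theta_1$, is within total variation $1/10$ of $P_0$. Then under $P_0$ the interval contains both $0$ and $\theta_1$ with probability at least $1-2\alpha-1/10\ge1/2$. It suffices to construct such mixtures with $|\theta_1|\ge c\sigma$ and with $|\theta_1|\ge c\sqrt l/G$.

For the first, take $P_{0,\vartheta}$ with $\vartheta=\sigma/5$. The conditional law of $w$ given $(\eta,x,y)$ does not depend on $\vartheta$. So the Kullback--Leibler divergence is at most $Gm\vartheta^2/2=1/50$. By Pinsker's inequality, the total variation is at most $1/10$.

For the second, we use the mixture method of Ingster (see Ingster and Suslina, 2003). Let $d=l-1$, and draw $\mu$ uniformly from $\{-\rho,\rho\}^d$ with $\rho^2=1/(5G\sqrt d)$. Then $\|\mu\|^2=\sqrt d/(5G)$, so by Lemma \ref{l3} every $P_{\mu,0}$ has the same $\theta_1\le-\sqrt d/(20G)$. The law of the data given $\eta_1,\dots,\eta_G$ does not depend on $\mu$. The $\chi^2$ divergence of the mixture from $P_0$ is therefore at most that for the $\eta_g$, namely
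\[
\cosh(G\rho^2)^d-1\le\exp(dG^2\rho^4/2)-1=e^{1/50}-1 .
\]
The total variation is at most half the square root of this number, which is less than $1/10$.\qed

\subsection{Proof of Theorem \ref{t5}}

Let $\Delta=\|\tilde\beta-\beta_0\|+\|H-H_0\|$ and $\varepsilon=(B\log G/G)^{1/2}=G^{-1/2+o(1)}$. Condition on a pilot with $\Delta\le\varepsilon$, an event whose probability tends to one. Since $A'a=r$, the vector $\tilde a=H'r$ again satisfies $c\le\|\tilde a\|\le C$.

Let $p_g$ be the Taylor polynomial of $\psi_g$ of degree $J$ at $\tilde\beta$. For $\beta\in U$,
\begin{equation}\label{tay}
\|p_g(\beta)-\psi_g(\beta)\|_2\le C\|\beta-\tilde\beta\|^{J+1},\qquad
\E\psi_g(\beta)=-A(\beta-\beta_0)+O(\|\beta-\beta_0\|^2).
\end{equation}

\emph{Bias.} The inputs in \eqref{tree} are independent. So the mean $\mu_i$ of a level-$i$ estimate obeys $\mu_i=\mu_{i-1}+H\E p_g(\mu_{i-1})$, with $\mu_0=\tilde\beta$. By \eqref{tay} and $\|I-HA\|\le C\varepsilon$, whenever $\|\mu_{i-1}-\beta_0\|\le C\varepsilon$,
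\[
\|\mu_i-\beta_0\|\le C\varepsilon\|\mu_{i-1}-\beta_0\|+C\varepsilon^{J+1}.
\]
By induction, $\|\mu_i-\beta_0\|\le C\varepsilon^{i+1}$ for $i\le J$. Hence $|\E\hat\theta_b-\theta|\le C\varepsilon^{J+1}$.

\emph{Variance.} The conditional mean of $\hat\theta_b$ given the main fold is a constant plus the fold average of $\tilde a'p_g(\mu_{J-1})$. Moreover, $\|p_g(\mu_{J-1})-s_g\|_2\le C\varepsilon^J$. Since $J>\nu$, the standard deviation $\omega$ of $\hat\theta_b$ satisfies $\sqrt N\omega\ge cG^{-\nu/2}$. Thus
\[
\sqrt B\,|\E\hat\theta_b-\theta|/\omega\le C\varepsilon^{J+1}G^{(1+\nu)/2}\to0 .
\]

\emph{Kurtosis.} The expression \eqref{tree} is affine in each $\gamma_j$ separately, and each fold is used once. So with the other folds fixed, $\hat\theta_b$ is an affine function of the remaining fold's averages of $\psi_g(\tilde\beta),\dots,D^J\psi_g(\tilde\beta)$. By Assumption \ref{a4}(iii) and Lemma \ref{l1}, its kurtosis is at most $9^F$. Lemma \ref{l2} gives \eqref{be}.

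\emph{Expansion.} Put $\chi=\Delta+n^{-1/2}=O_P(B/\sqrt G)$. For every fold, $\|\bar\psi(\tilde\beta)\|_2\le C\chi$. By induction and independence, an estimate $\gamma$ of any level satisfies $\|\gamma-\beta_0\|_2\le C\chi$, and the term of order $j\ge1$ in \eqref{tree} has $L^2$ norm at most $C\chi^j$.

Now consider the last update. Taylor's theorem gives
\[
\bar\psi(\tilde\beta)+D\bar\psi(\tilde\beta)(\gamma_1-\tilde\beta)=\bar s_1+D\bar\psi(\tilde\beta)(\gamma_1-\beta_0)
\]
up to a term of $L^2$ norm at most $C\Delta^2$. The matrix $I+HD\bar\psi(\tilde\beta)$ is independent of $\gamma_1$ and has $L^2$ norm at most $C\chi$. Also $\|(H-H_0)\bar s_1\|_2\le C\chi^2$. Hence $R_b=\hat\theta_b-\theta-a'\bar s_1$ satisfies
\[
\|R_b\|_2\le C\chi^2=O_P(\sqrt B\varrho),\qquad |\E R_b|\le C\varepsilon^{J+1}=o(\varrho).
\]
These are the bounds in \eqref{rem}, and the rest of the proof of Theorem \ref{t3} applies unchanged.\qed

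\end{document}
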